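\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\apex}{\operatorname{apex}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}

\title{Injective Convex Sets and Balanced Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2014, Pav\'on characterized the injective convex polyhedra in
$l_\infty^n$ by the way their tangent cones meet the facets of the unit
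cube. We give a short, self-contained proof, valid for every closed
convex set with non-empty interior. It rests on one explicit
$1$-Lipschitz map, whose fixed point set is connected and avoids the
boundary. We also give a direct proof of Pav\'on's application to linear
systems with two variables per inequality.
\end{abstract}

\maketitle

\section{Introduction}

A metric space $X$ is \textit{injective} if every $1$-Lipschitz map from
a subset of a metric space $B$ to $X$ extends to a $1$-Lipschitz map
$B \to X$. Let $l_\infty^n$ be $\R^n$ with the maximum norm $\|\cdot\|$.
A set $P \subset l_\infty^n$ is injective if and only if there is a
$1$-Lipschitz retraction of $l_\infty^n$ onto $P$. For one direction,
extend the identity of $P$. For the other, extend a given map coordinate
by coordinate, using the injectivity of $\R$, and compose with the
retraction (cf.~\cite[Section~2]{Lan}).

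Pav\'on \cite{Pav} found a finite criterion that decides whether a convex
polyhedron is injective. Our aim is to prove this criterion by a short
argument that makes no use of the faces of the polyhedron.

For $i \in I_n := \{1,\dots,n\}$, let $e_i$ be the $i$-th standard basis
vector, let $\widehat{\pi}_i \colon l_\infty^n \to l_\infty^{n-1}$ delete
the $i$-th coordinate (with $l_\infty^0 := \{0\}$), and consider the open
cone
\[
V_i := \{ v \in \R^n : v_i > \|\widehat{\pi}_i(v)\| \}.
\]
Given $P \subset \R^n$, we say that a point $x \in \R^n$, which need not
lie in $P$, is \textit{balanced} if for every $i \in I_n$,
\[
P \cap (x + V_i) \neq \emptyset
\quad \Longleftrightarrow \quad
P \cap (x - V_i) \neq \emptyset .
\]

\begin{Thm}\label{Thm:main}
Let $P \subset l_\infty^n$ be closed and convex, with
$\Int(P) \neq \emptyset$. Then $P$ is injective if and only if no point
of $\partial P$ is balanced.
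\end{Thm}

To state the polyhedral case in its original form, we need some
terminology. A \textit{convex polyhedron} is an intersection of finitely
many closed half-spaces; it may be unbounded. Its \textit{tangent cone}
at $p \in P$ is
\[
\T_pP := p + \bigcup_{m \ge 1} m(P-p).
\]
The \textit{apex} of a convex polyhedral cone $K$ is the linear subspace
$\apex(K) := K \cap (-K)$. We call $K$ \textit{asymmetric} if some facet
$F$ of $[-1,1]^n$ satisfies
\[
K \cap \relint(F) \neq \emptyset
\quad \text{and} \quad
K \cap \relint(-F) = \emptyset,
\]
where $\relint$ denotes the relative interior. The next statement
comprises Theorems~1.1 and~1.2 and Corollary~1.3 of \cite{Pav}.

\begin{Cor}[Pav\'on]\label{Cor:poly}
For a convex polyhedron $P \subset l_\infty^n$ with
$\Int(P) \neq \emptyset$, conditions $(i)$--$(iii)$ below are equivalent.
If $P$ is a cone other than $\R^n$, they are also equivalent to $(iv)$.
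\begin{enumerate}[$(i)$]
\item $P$ is injective.
\item $\T_pP$ is injective for all $p \in \partial P$.
\item $\T_pP - p$ is asymmetric for all $p \in \partial P$.
\item $P$ is asymmetric, and $\T_pP$ is injective for all
$p \in \partial P \setminus \apex(P)$.
\end{enumerate}
\end{Cor}

\begin{Expl}
The cone $P := \{ x \in l_\infty^4 : 0 \le 3x_1 \le x_2+x_3+x_4 \}$ of
\cite[Example~1.4]{Pav} misses $V_1$ and $-V_1$. It contains the points
$(0,\pm 3,2,2) \in \pm V_2$, and by symmetry it meets $\pm V_3$ and
$\pm V_4$. So the boundary point $0$ is balanced and $P$ is not
injective.
\end{Expl}

The difficult part of the criterion is its sufficiency, and the only
earlier proof known to us is that of \cite[Sections~3--6]{Pav}. It
reduces the problem to cones by a local-to-global argument, encloses a
cone in an auxiliary injective cone, and constructs invariant polytopes
that stay away from the apex. It then composes retractions at infinitely
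many scales and inducts on the dimension of the apex. The reduction to
cones can now be obtained from the Cartan--Hadamard theorems of Miesch
\cite{Mie} and Haettel \cite{Hae}, but these do not decide injectivity at
an apex. Descombes \cite{Des} showed that the injective subsets of
$l_\infty^n$ are the non-empty sets obtained by bounding each coordinate
below and above by $1$-Lipschitz functions of the others (see \cite{DesP}
for infinite dimensions). Bounds may be omitted, but each lower bound
must lie below the corresponding upper bound everywhere. To use that
theorem here, one would still have to derive this global inequality from
a hypothesis on $\partial P$.

Like \cite{Des,DesP,Pav}, we work with envelopes of translates of the
cones $\pm V_i$. The new step is to truncate two opposite envelopes and
average them, so that no inequality between them is needed. All fixed
points of the resulting map are balanced, and connectedness then keeps
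them inside $P$. This is done in Section~\ref{sec:suff}, using only the
contraction principle and the Arzel\`a--Ascoli theorem. Necessity is
proved in Section~\ref{sec:nec}, and Corollary~\ref{Cor:poly} in
Section~\ref{sec:poly}.

Finally, the following application \cite[Corollary~1.6]{Pav} was
originally deduced from the criterion and Shostak's theorem on loop
residues. In Section~\ref{sec:two} we observe that a standard argument
with medians suffices.

\begin{Prop}[Pav\'on]\label{Prop:two}
Every non-empty set $P \subset l_\infty^n$ defined by inequalities of the
form $a x_i + b x_j \ge c$, with $a,b,c \in \R$ and $i,j \in I_n$, is
injective.
\end{Prop}

Throughout, $B(x,r)$ is the closed ball in $l_\infty^n$ with center $x$
and radius $r$.

\section{Balanced Points of Injective Convex Sets}\label{sec:nec}

We use the observation behind \cite[Lemma~6.1]{Pav}: two points of $P$ in
opposite cones force a retraction to preserve a coordinate.

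\begin{proof}[Proof of Theorem~\ref{Thm:main}, necessity]
Let $r \colon l_\infty^n \to P$ be a $1$-Lipschitz retraction. We show
that every balanced point of $P$ is an interior point. After a
translation, we may assume that this point is $0$. Let $J$ be the set of
all $i \in I_n$ such that $P$ meets $V_i \cup (-V_i)$. As $0$ is
balanced, we can choose for every $i \in J$ points
$a^i \in P \cap V_i$ and $b^i \in P \cap (-V_i)$.

Since the cones are open, there is $\delta > 0$ such that $a^i - x$ and
$x - b^i$ lie in $V_i$ whenever $\|x\| < \delta$ and $i \in J$. For such
$x$ and $i$,
\begin{align*}
a^i_i - r(x)_i &\le \|a^i - r(x)\| \le \|a^i - x\| = a^i_i - x_i, \\
r(x)_i - b^i_i &\le \|r(x) - b^i\| \le \|x - b^i\| = x_i - b^i_i,
\end{align*}
and therefore $r(x)_i = x_i$.

By convexity, there is $w \in \Int(P)$ with $\|w\| < \delta$, and the
point
\[
v := \tfrac12 \bigl( w + r(-w) \bigr)
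\]
lies in $\Int(P)$. By the above, $v_i = 0$ for all $i \in J$. Suppose
that $v \neq 0$. Choose $k \in I_n$ and $\sigma \in \{\pm 1\}$ with
$\sigma v_k = \|v\|$; then $k \notin J$. But
$v + t\sigma e_k \in P \cap \sigma V_k$ for small $t > 0$, which gives
$k \in J$. This contradiction shows that $0 = v \in \Int(P)$.
\end{proof}

\section{Construction of the Retraction}\label{sec:suff}

We use the Arzel\`a--Ascoli theorem in the following form: a sequence of
$1$-Lipschitz self-maps of $l_\infty^n$ with a common fixed point has a
subsequence converging pointwise to a $1$-Lipschitz map. The next lemma
is a special case of a theorem of Bruck \cite{Bru}. We include the usual
proof, by the approximants of Browder \cite{Bro}.

\begin{Lem}\label{Lem:fix}
Let $f \colon l_\infty^n \to l_\infty^n$ be $1$-Lipschitz, with fixed
point set $Z \neq \emptyset$. Then there is a $1$-Lipschitz retraction of
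$l_\infty^n$ onto $Z$. In particular, $Z$ is connected.
\end{Lem}

\begin{proof}
For $t \in (0,1)$ and $x \in l_\infty^n$, the contraction principle gives
a unique point $\rho_t(x)$ with
\begin{equation}\label{eq:res}
\rho_t(x) = t x + (1-t) f(\rho_t(x)).
\end{equation}
By uniqueness, $\rho_t$ fixes every point of $Z$. It is $1$-Lipschitz
because
\[
\|\rho_t(x) - \rho_t(y)\| \le t\|x-y\| + (1-t)\|\rho_t(x) - \rho_t(y)\|.
\]
Along some sequence $t \to 0$, the maps $\rho_t$ converge pointwise to a
$1$-Lipschitz map $\rho$ fixing every point of $Z$. In the limit,
\eqref{eq:res} becomes $\rho = f \circ \rho$, so $\rho$ takes its values
in $Z$.
\end{proof}

We shall apply the lemma to a map that fixes all points lying deep enough
inside $P$, and fixes only balanced points.

\begin{proof}[Proof of Theorem~\ref{Thm:main}, sufficiency]
Assume that no point of $\partial P$ is balanced. Let $\eps > 0$ be so
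small that
\[
P_\eps := \{ x \in \R^n : B(x,\eps) \subset P \}
\]
is non-empty. For $i \in I_n$ and $x \in \R^n$, set
\begin{align*}
u_i(x) &:= \min \Bigl\{ x_i + \eps, \
   \sup_{y \in P} \bigl( y_i - \|\widehat{\pi}_i(y-x)\| \bigr) \Bigr\}, \\
\ell_i(x) &:= \max \Bigl\{ x_i - \eps, \
   \inf_{y \in P} \bigl( y_i + \|\widehat{\pi}_i(y-x)\| \bigr) \Bigr\}.
\end{align*}
The supremum of a non-empty family of $1$-Lipschitz functions is either
$1$-Lipschitz or identically $+\infty$, and similarly for the infimum.
Hence $u_i$ and $\ell_i$ are real-valued and $1$-Lipschitz, and we obtain
a $1$-Lipschitz map
\[
f \colon l_\infty^n \to l_\infty^n, \qquad
f(x)_i := \tfrac12 \bigl( u_i(x) + \ell_i(x) \bigr).
\]
Its fixed point set is
\[
Z_\eps = \{ x \in \R^n :
u_i(x) - x_i = x_i - \ell_i(x) \text{ for all } i \in I_n \}.
\]
This set has two properties.
\begin{enumerate}[$(a)$]
\item $P_\eps \subset Z_\eps$. Indeed, for $x \in P_\eps$ the choices
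$y = x \pm \eps e_i$ show that $u_i(x) = x_i + \eps$ and
$\ell_i(x) = x_i - \eps$.
\item $Z_\eps \cap \partial P = \emptyset$. Indeed, by the definition of
$V_i$,
\begin{align*}
u_i(x) - x_i > 0 \ &\Longleftrightarrow \ P \cap (x + V_i) \neq \emptyset, \\
x_i - \ell_i(x) > 0 \ &\Longleftrightarrow \ P \cap (x - V_i) \neq \emptyset,
\end{align*}
so every point of $Z_\eps$ is balanced.
\end{enumerate}
By $(a)$ and Lemma~\ref{Lem:fix}, there is a $1$-Lipschitz retraction
$r_\eps \colon l_\infty^n \to Z_\eps$, and $Z_\eps$ is connected. Since
$Z_\eps$ meets $\Int(P)$ by $(a)$ and misses $\partial P$ by $(b)$, it is
contained in $\Int(P)$. Thus $r_\eps$ maps $l_\infty^n$ into $P$ and
fixes every point of $P_\eps$.

As $\eps$ decreases to $0$, the sets $P_\eps$ increase to $\Int(P)$.
Along some sequence $\eps \to 0$, the maps $r_\eps$ therefore converge
pointwise to a $1$-Lipschitz map $r$ fixing every point of $\Int(P)$.
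Since $P$ is closed, $r$ takes its values in $P$. Since $\Int(P)$ is
dense in $P$, the map $r$ is a retraction onto $P$.
\end{proof}

To illustrate the construction, take $P = [-1,1]^n$ and $\eps \le 1$. A
point $x \in P$ is fixed by $f$ exactly when
$\min\{\eps, 1 - x_i\} = \min\{\eps, 1 + x_i\}$ for all $i$. Hence
$Z_\eps = [-1+\eps,1-\eps]^n$.

\begin{Rem}
The proof of sufficiency applies to any non-empty set that is the closure
of its interior. Necessity can fail without convexity. The set
$\{ x \in l_\infty^2 : |x_2| \le |x_1| \}$ has the origin as a balanced
boundary point, yet replacing $x_2$ by the nearest point of
$[-|x_1|,|x_1|]$ defines a $1$-Lipschitz retraction onto it.
\end{Rem}

\section{Convex Polyhedra and Their Tangent Cones}\label{sec:poly}

Let $P$ be a convex polyhedron and $p \in P$. Then $\T_pP$ is the
intersection of those defining half-spaces of $P$ whose boundary contains
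$p$. In particular, it is a convex polyhedron that contains $P$ and
coincides with $P$ on an open neighborhood of $p$.

\begin{proof}[Proof of Corollary~\ref{Cor:poly}]
Let $F_i := \{ x \in [-1,1]^n : x_i = 1 \}$. The sets $V_i$ and
$\T_pP - p$ consist of the positive multiples of the points of
$\relint(F_i)$ and of $P-p$, respectively. Hence, for
$\sigma \in \{\pm 1\}$,
\[
P \cap (p + \sigma V_i) \neq \emptyset
\quad \Longleftrightarrow \quad
(\T_pP - p) \cap \relint(\sigma F_i) \neq \emptyset .
\]
So $\T_pP - p$ is asymmetric exactly when $p$ is not balanced, and
Theorem~\ref{Thm:main} gives the equivalence of $(i)$ and $(iii)$. We now
apply this equivalence to $Q := \T_pP$, where $p \in \partial P$.

Since $p \in \partial Q$ and $\T_pQ = Q$, we get
\begin{equation}\label{eq:point}
\T_pP \text{ is injective}
\quad \Longrightarrow \quad
\T_pP - p \text{ is asymmetric}.
\end{equation}
Thus $(ii)$ implies $(iii)$. Conversely, assume $(iii)$ and let
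$q \in \partial Q$. The set $Q$ is invariant under dilations with center
$p$ and coincides with $P$ near $p$. So for small $t > 0$, the point
$q' := p + t(q-p)$ lies in $\partial P$, and the cone
\[
\T_qQ - q = \T_{q'}Q - q' = \T_{q'}P - q'
\]
is asymmetric. Hence $Q$ is injective, which proves $(ii)$.

Finally, let $P \neq \R^n$ be a cone. Then $0 \in \partial P$, and every
$p \in \apex(P)$ satisfies $P - p = P$, hence $\T_pP - p = P$. Therefore
$(ii)$ and $(iii)$ together imply $(iv)$. In turn, $(iv)$ implies
$(iii)$, directly on $\apex(P)$ and by \eqref{eq:point} on the rest of
$\partial P$.
\end{proof}

\section{Linear Systems with Two Variables per Inequality}\label{sec:two}

By the theorem of Aronszajn and Panitchpakdi \cite{AroP}, a non-empty
metric space is injective if and only if it is \textit{hyperconvex}. This
means that closed balls with centers $x^\alpha$ and radii $r_\alpha$ have
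a common point whenever $d(x^\alpha,x^\beta) \le r_\alpha + r_\beta$ for
all $\alpha,\beta$.

Let $\med(x,y,z)$ be the coordinatewise median of $x,y,z \in \R^n$. Both
steps of the following proof are known. The first is that medians
preserve inequalities in two variables (cf.~\cite{BodM} and
\cite[Proposition~3.2]{KimS}). The second is the classical induction that
gives the Helly property in median algebras.

\begin{proof}[Proof of Proposition~\ref{Prop:two}]
Let $z^1,z^2,z^3 \in P$ and $z := \med(z^1,z^2,z^3)$, and consider a
defining inequality $a x_i + b x_j \ge c$. Each of the conditions
$a z_i \ge a z^k_i$ and $b z_j \ge b z^k_j$ holds for at least two
$k \in \{1,2,3\}$. So both hold for some $k$, and $a z_i + b z_j \ge c$.
Thus $P$ is closed under medians. Note also that a ball containing two of
three given points contains their median, since it is a product of
intervals.

Now consider balls $B(x^\alpha,r_\alpha)$ with centers in $P$ and
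$\|x^\alpha - x^\beta\| \le r_\alpha + r_\beta$. We show by induction on
$N$ that any $N$ of them have a common point in $P$. For $N \le 2$ this
holds because $P$ is convex. For $N \ge 3$ and $k \in \{1,2,3\}$, choose
$z^k \in P$ lying in all $N$ balls except possibly the $k$-th. Then
$\med(z^1,z^2,z^3)$ lies in $P$ and in all $N$ balls. Since $P$ is closed
and the balls are compact, the whole family has a common point in $P$.
Hence $P$ is hyperconvex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AroP}
N.~Aronszajn and P.~Panitchpakdi,
\textit{Extension of uniformly continuous transformations and hyperconvex
metric spaces}, Pacific J. Math. \textbf{6} (1956), 405--439.

\bibitem{BodM}
M.~Bodirsky and M.~Mamino,
\textit{A polynomial-time algorithm for median-closed semilinear
constraints}, arXiv:1808.10068.

\bibitem{Bro}
F.~E.~Browder,
\textit{Convergence of approximants to fixed points of nonexpansive
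nonlinear mappings in Banach spaces},
Arch. Rational Mech. Anal. \textbf{24} (1967), 82--90.

\bibitem{Bru}
R.~E.~Bruck,
\textit{Properties of fixed-point sets of nonexpansive mappings in Banach
spaces}, Trans. Amer. Math. Soc. \textbf{179} (1973), 251--262.

\bibitem{Des}
D.~Descombes,
\textit{A characterization of injective subsets in $\ell_\infty^n$},
arXiv:1510.04181.

\bibitem{DesP}
D.~Descombes and M.~Pav\'on,
\textit{Injective subsets of $l_\infty(I)$}, arXiv:1511.04761.

\bibitem{Hae}
T.~Haettel,
\textit{Lattices, injective metrics and the $K(\pi,1)$ conjecture},
arXiv:2109.07891.

\bibitem{KimS}
K.~Kimura and A.~Suzuki,
\textit{Trichotomy for the reconfiguration problem of integer linear
systems}, arXiv:1911.02786.

\bibitem{Lan}
U.~Lang,
\textit{Injective hulls of certain discrete metric spaces and groups},
J. Topol. Anal. \textbf{5} (2013), 297--331.

\bibitem{Mie}
B.~Miesch,
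\textit{The Cartan--Hadamard theorem for metric spaces with local
geodesic bicombings}, arXiv:1509.07001.

\bibitem{Pav}
M.~Pav\'on,
\textit{Injective convex polyhedra}, arXiv:1410.7306.

\end{thebibliography}

\end{document}
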